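\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\av}{\langle\phi\rangle}
\newcommand{\eps}{\varepsilon}

\title[Homogenization and segregation of immigrants]{Infinite populations of immigrants at large times: homogenization and segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Point entities immigrate to $\R^d$ and are repelled, through a potential $\phi$, by those already present. The resulting infinite particle system is studied as $t\to\infty$, with no mesoscopic scaling. For sufficiently smooth $\phi$, we prove that in a stationary environment the density is asymptotic to $\alpha\log t/\int\phi$ for some $\alpha\geq1$, and that the limiting profiles solve an obstacle problem. If $\alpha=1$, the repulsion field becomes flat. If $\alpha>1$, the population segregates: a positive fraction of the habitat is closed to newcomers. The sign of the Fourier transform of $\phi$ governs this alternative. If $\hat\phi\geq0$, then $\alpha=1$ for all environments and initial states. Otherwise, segregation occurs in a constant environment from every Poisson state of large enough density, whatever the strength of the repulsion, and from the empty state if the repulsion is weak. The same criterion decides the stability of the homogeneous solution of the kinetic equation. This answers a question of Kozitsky on the origin of spatial diversity in such populations.
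\end{abstract}

\maketitle

\section{Introduction}

Can a population living in a featureless environment develop a spatial structure by itself? This question is usually discussed in terms of equations for densities. Much less is known when the population is an infinite random system of individuals. We study the question for the model introduced by Kozitsky \cite{K}. Entities arrive in $\R^d$ and stay forever. Given the present configuration $\gamma$, the arrival rate at $x$ is
\begin{equation}\label{rate}
 b(x)\exp\Big(-\sum_{y\in\gamma}\phi(x-y)\Big),
\end{equation}
where $b$ describes the environment and $\phi\geq0$ the repulsion.

In \cite{K}, the evolution of states was constructed and the kinetic equation
\begin{equation}\label{kin}
 \frac{d}{dt}\varrho_t=b\,e^{-\phi*\varrho_t}
\end{equation}
was derived from it on a bounded time interval. For $\phi$ bounded away from zero near the origin, the mean number of entities in a compact set was shown to be $O(\log t)$. The author asked which properties of the environment and of the repulsion produce patterns. He also suggested, as a guess, that the condition on $\phi$ just mentioned makes the homogeneous distribution stable.

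A formal computation points to a different condition. Put $\av=\int\phi$. For $b=1$, equation (\ref{kin}) has the solution $\av^{-1}\log(1+\av t)$. In the equation linearized around it, the mode $e^{ip\cdot x}$ is multiplied by
\[
 (1+\av t)^{-\hat\phi(p)/\av}.
\]
So the sign of $\hat\phi$ should matter. This computation, however, says little about the particle system. At fixed $\phi$, each arrival changes the nearby rates by a factor of order one, so the fluctuations never become small. The dynamics is neither reversible nor order preserving. In infinite volume, a pattern nucleated by a rare fluctuation might also be erased by its surroundings.

The sign of $\hat\phi$ is a known criterion for clustering in equilibrium. It was proposed on mean-field grounds by Likos, Lang, Watzlawek and L\"owen \cite{LLWL}, and S\"ut\H{o} \cite{Suto} proved a version of it for ground states at high density. The dynamics (\ref{rate}) is a form of cooperative sequential adsorption, see the survey \cite{Sh}. The limit theorems of Penrose and Yukich \cite{PY} concern large volumes at a fixed time. Large times have been studied on finite graphs. In particular, Shcherbakov and Volkov \cite{SV} proved that the height differences are transient for a symmetric nearest-neighbor rule on a cycle. On a circle and with a Gaussian kernel, (\ref{kin}) is, after a change of time, the equation of adiabatic metadynamics. For it, Badanin and Rogacheva \cite{BR} recently proved convergence to the uniform distribution. For the infinite system (\ref{rate}), we know of no result on large times beyond the upper bound of \cite{K}.

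In this work, we do the following.
\begin{itemize}
\item[(i)] We prove that the density divided by $\log t$ converges, and describe the limiting profiles. The population either homogenizes or segregates (Theorem \ref{T1}).
\item[(ii)] We show that it homogenizes in every stationary environment if $\hat\phi\geq0$ (Theorem \ref{T2}).
\item[(iii)] We show that, for every other $\phi$, it segregates in a constant environment when started from a dense Poisson state. For weak repulsion, it does so from the empty state (Theorem \ref{T3}).
\item[(iv)] We prove that the homogeneous solution of (\ref{kin}) is stable under perturbations of $b$ if and only if $\hat\phi\geq0$ (Theorem \ref{T4}).
\end{itemize}
Section \ref{S2} contains the model, the results and comments on them. In Section \ref{S3}, we derive a monotonicity formula and prove Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3}, which is the hardest, is proved in Section \ref{S4}. Section \ref{S5} deals with the kinetic equation. Three technical points are left to the Appendix.

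\section{The Model and the Results}\label{S2}

\subsection{Preliminaries}

We write $Q=[0,1]^d$, $w(x)=(1+|x|)^{-d-1}$ and $\hat g(p)=\int e^{-ip\cdot x}g(x)dx$. A configuration is a locally finite subset of $\R^d$, identified with its counting measure. Measures carry the vague topology. The norm of $L^q(\PP)$ is denoted by $\|\cdot\|_q$.

The word \emph{stationary} always refers to translations of $\R^d$. For jointly stationary random fields, we omit the spatial argument under $\E$ and $\|\cdot\|_q$. We often use that, for even $g$,
\begin{equation}\label{stat}
 \E[X\,(g*Y)]=\E[Y\,(g*X)],\qquad
 |\E[XY]|\leq\Big\|\int_Q|X|\Big\|_2\,\Big\|\sup_Q|Y|\Big\|_2 .
\end{equation}
The standard facts on martingales and random measures used below can be found in \cite{DVJ,Kal}.

\subsection{The model}

The following is assumed throughout.

\begin{assumption}\label{A}
The potential $\phi\geq0$ is even and $\phi(0)>0$. It is of class $C^k$ with $k=\lfloor d/2\rfloor+1$, and its derivatives of orders $0,\dots,k$ are $O(w)$.
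\end{assumption}

We separate the strength of the repulsion from its shape by writing
\[
 \phi=\eps\psi,\qquad \eps=\av,\qquad \int\psi=1 .
\]
The number $\eps$ is not small unless we say so.

\begin{definition}
The data $(b,\gamma_0)$ are admissible if $b$ is a continuous random field with $0<b\leq\bar b$ for a constant $\bar b$, $\gamma_0$ is a random configuration, the pair is stationary, and $\sup_Q|\log b|$ and $\gamma_0(Q)$ have finite second moments.
\end{definition}

This covers constant $b$ and all translation invariant sub-Poissonian initial states of \cite{K}. A periodic $b$ is made stationary by a uniformly distributed shift; $\E$ then includes the average over a period.

Let $\Pi$ be a Poisson process of unit intensity on $\R^d\times\R_+\times[0,\bar b]$, independent of the data. A point $(x,t,z)\in\Pi$ produces an arrival at $x$ at time $t$ if and only if
\begin{equation}\label{thin}
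 z\leq b(x)\exp\big(-(\phi*\gamma_{t-})(x)\big).
\end{equation}
This defines a unique process $\gamma_t$ with rates (\ref{rate}), see the Appendix. Its density is $\bar\varrho_t=\E\gamma_t(Q)$.

\subsection{The results}

\subsubsection{The microscopic evolution}

\begin{theorem}\label{T1}
For admissible data, the limit
\[
 \alpha=\lim_{t\to\infty}\frac{\av\,\bar\varrho_t}{\log t}
\]
exists and $1\leq\alpha<\infty$. The random measures $\gamma_t/\log t$, $t\geq2$, are tight. Each of their limit points in law as $t\to\infty$ is a stationary random measure $\nu$ of intensity $\alpha/\av$ such that, almost surely,
\begin{equation}\label{obst}
 \phi*\nu\geq1\ \text{ on }\R^d,\qquad \phi*\nu=1\ \text{ on }\operatorname{supp}\nu .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\alpha=1$, then $(\phi*\gamma_t)(x)/\log t\to1$ in $L^1(\PP)$ for every $x$.
\item[(ii)] If $\alpha>1$, there exist a ball $B$ and $c>0$ such that $\PP(\nu(B)=0)\geq c$ for every limit point $\nu$ and, for all large $t$,
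\[
 \PP\big(\text{no entity arrives in $B$ during }(t,t^{1+c}]\big)\geq c .
\]
\end{itemize}
\end{theorem}

We say that the population \emph{homogenizes} in case (i) and \emph{segregates} in case (ii).

\begin{theorem}\label{T2}
Let $\hat\phi\geq0$. Then the population homogenizes for all admissible data, and
\[
 \E\big[(\phi*\gamma_t)(x)-\log t\big]^2\leq C\log t,\qquad t\geq2 .
\]
If $\hat\phi>0$ everywhere, then $\gamma_t/\log t\to\av^{-1}dx$ almost surely.
\end{theorem}

\begin{theorem}\label{T3}
Let $\hat\phi(p)<0$ for some $p$, and let $b$ be a positive constant.
\begin{itemize}
\item[(i)] There exists $\varkappa_0=\varkappa_0(\phi)$ such that the population segregates if $\gamma_0$ is a homogeneous Poisson process of density $\varkappa\geq\varkappa_0$.
\item[(ii)] There exists $\eps_0=\eps_0(\psi)>0$ such that the population segregates if $\gamma_0=\varnothing$ and $\eps<\eps_0$.
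\end{itemize}
\end{theorem}

Together, these two theorems give the following criterion.

\begin{corollary}\label{Co}
The following statements are equivalent:
\begin{itemize}
\item[(a)] $\hat\phi\geq0$;
\item[(b)] the population homogenizes for all admissible data;
\item[(c)] for $b=1$, it homogenizes from every homogeneous Poisson state;
\item[(d)] for $b=1$ and $\gamma_0=\varnothing$, it homogenizes for every positive multiple of $\phi$.
\end{itemize}
\end{corollary}

\subsubsection{The mesoscopic evolution}

Let $(b,\varnothing)$ be admissible, and let $\varrho_t$ be the global solution of (\ref{kin}) with $\varrho_0=0$, see \cite[Theorem 2.9]{K}. A nonzero initial density can be absorbed into $b$.

\begin{theorem}\label{T4}
The limit $\alpha=\lim_{t\to\infty}\av\E\varrho_t/\log t\geq1$ exists. The limit points $\nu$ of $\varrho_t\,dx/\log t$ have the properties stated in Theorem \ref{T1}. Moreover:
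\begin{itemize}
\item[(i)] If $\hat\phi\geq0$, then $\alpha=1$. If also $|\log b|\leq\eta\leq1/2$, then
\[
 \sup_{t>0}\ \E\,\bigg|\frac{\av\varrho_t}{\log(1+\av t)}-1\bigg|\leq3\eta .
\]
\item[(ii)] Otherwise, let $p$ be a minimum point of $\hat\phi$ and $b(x)=\exp(\eta\cos(p\cdot x))$. There exists $c=c(\psi)>0$ such that $\alpha\geq1+c$ for all sufficiently small $\eta>0$.
\end{itemize}
\end{theorem}

\subsection{Comments}

\subsubsection{The criterion}
The potentials $e^{-|x|^2}$ and $e^{-|x|^4}$ are both smooth, radially decreasing and positive at the origin. The first has a positive Fourier transform. The second has not, because $\Delta\phi(0)=0$ forces $\int|p|^2\hat\phi(p)dp=0$. Hence the positivity of $\phi$ near the origin does not give the stability suggested in \cite{K}, at either level of description. In Theorem \ref{T3}, the state is translation invariant at all times, and the diversity is a property of its typical configurations. Note that a segregated population grows strictly faster than the homogeneous solution of (\ref{kin}).

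Zeros of $\hat\phi$ are the reason for defining homogenization through the field $\phi*\gamma_t$. If $\hat\phi(p)=0$ and $b=1+\frac12\cos(p\cdot x)$, the solution of (\ref{kin}) stays proportional to $b$.

\subsubsection{The method}
In logarithmic time, the model is a spatial version of the self-correcting point process of Isham and Westcott \cite{IW}. Our basic tool is an almost monotone rescaled energy, in the spirit of Weiss's formula for the obstacle problem \cite{Weiss}. It shows that a homogenizing population obeys strong bounds at \emph{finite} times.

For a dense Poisson state, these bounds say that the population cannot dissipate much more than the energy of its initial fluctuations. To contradict this, we run two populations from Poisson states whose fluctuations are almost equal on the stable modes and less correlated on some unstable ones. Their mutual energy then exceeds what the two can dissipate. The proof of Theorem \ref{T3}(ii) uses instead an idea familiar from stochastic approximation, cf. \cite{BD}: near an unstable equilibrium, the nonlinear terms cannot cancel the noise.

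\subsubsection{What is not proved}
For $\hat\phi\not\geq0$, we do not know whether the \emph{empty} state segregates when $\eps$ is large. In the segregated case, we do not claim that $\gamma_t/\log t$ converges, or that the closed regions stay in place forever. Assumption \ref{A} excludes step potentials. Derivatives of order higher than one are used only for Theorem \ref{T3}(i).

\section{The Growth Law}\label{S3}

\subsection{Logarithmic time}

We work in one of two settings.
\begin{itemize}
\item[(G)] The data are admissible. We put $s_*=0$ and $N=1$.
\item[(P)] Here $b=1$ and $\gamma_0$ is Poisson of density $\varkappa$, with $N:=\sqrt{\eps\varkappa}\geq2$. We put $s_*=-N^2$ and $\zeta=\eps\gamma_0-N^2dx$.
\end{itemize}
Constants $C,c>0$ may change from line to line and may depend on the order of the moment considered. In (G), they depend on $\phi$ and the law of the data; for $b=1$ and $\gamma_0=\varnothing$, they are uniform in $\eps\leq1$ with $\psi$ fixed. In (P), they do not depend on $N$.

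We use the time $s=s_*+\log(1+\eps t)$ and set
\begin{gather*}
 n_s=\eps(\gamma_t-\gamma_0),\qquad f=\phi*\gamma_0-\log b+s_*,\\
 u_s=f+\psi*n_s-s,\qquad r_s=e^{-u_s}.
\end{gather*}
In (P), $f=\psi*\zeta$. By (\ref{rate}), atoms of mass $\eps$ are added to $n_s$ at rate $\eps^{-1}r_s(x)\,dx\,ds$. Define
\[
 A_s=\int_{s_*}^sr_\sigma\,d\sigma,\qquad a_s=A_s-s,\qquad M_s=n_s-A_s\,dx,\qquad m_s=\psi*M_s .
\]
Then $M$ is a martingale measure, and
\begin{equation}\label{u}
 u_s=f+\psi*a_s+m_s .
\end{equation}
We write $\bar n(s)=\E n_s(Q)=\E A_s$. On bounded time intervals, $r_s\leq\bar be^{s-s_*}$ is bounded and $u_s$ is dominated in $L^2(\PP)$. This justifies the differentiation of the expectations below.

\subsection{A priori bounds}

For a continuous function $g$, put
\[
 [g]=\sup_x\frac1{w(x)}\Big(|g(x)|+\sup_{0<|y|\leq\sqrt d}\frac{|g(x+y)-g(x)|}{|y|^{1/4}}\Big).
\]

\begin{lemma}\label{Lap}
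There exists $C_1=C_1(\psi)$ such that, for all $1\leq q<\infty$ and $s\geq N$,
\begin{gather}
 \|(n_s(Q)-C_1s)_+\|_q\leq CN,\qquad \|n_s(Q)\|_q+\Big\|\int_QA_s\Big\|_q\leq Cs,\label{ap1}\\
 \Big\|\sup_Q|m_s|\Big\|_q\leq C\sqrt{\eps s}.\label{ap2}
\end{gather}
In the setting (P), we also have
\begin{equation}\label{ap3}
 \Big\|\sup_Q|g*\zeta|\Big\|_q\leq C[g]N .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $q>4d$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{BDG}
 \|g*M_s\|_q\leq C\,\|\eps\,g^2*n_s\|_{q/2}^{1/2}.
\end{equation}
Apply it to $g$ and to $g(\cdot+y)-g$, and split $\R^d$ into unit cubes. Kolmogorov's continuity theorem then yields
\begin{equation}\label{Kol}
 \Big\|\sup_Q|g*M_s|\Big\|_q\leq C[g]\big(\eps\|n_s(Q)\|_{q/2}\big)^{1/2}.
\end{equation}
A Poisson configuration can be produced by arrivals at a constant rate. Hence, in (P), both (\ref{BDG}) and (\ref{Kol}) also hold with $(\eps\gamma_0,\zeta)$ in place of $(n_s,M_s)$. This proves (\ref{ap3}). In both settings, $F:=\sup_Qf_-$ therefore satisfies $\|F\|_q\leq CN$.

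Next we use the exponential observable from the proof of \cite[Theorem 2.8]{K}. Split $Q$ into finitely many cubes $\Delta$, so small that $\psi\geq\psi_*>0$ on $\Delta-\Delta$. On $\Delta$ we have $r_\sigma\leq\exp(F+\sigma-\psi_*n_\sigma(\Delta))$. Each arrival in $\Delta$ multiplies $e^{\psi_*n_\sigma(\Delta)}$ by $e^{\eps\psi_*}$. Thus
\begin{equation}\label{expo}
 \E\big[e^{\psi_*n_s(\Delta)}\,\big|\,b,\gamma_0\big]\leq1+\frac{e^{\eps\psi_*}-1}{\eps}\,e^{F+s}.
\end{equation}
So $\E\exp(\psi_*n_s(\Delta)-s-F)\leq C$, which gives the bounds on $n_s(Q)$. The $L^q$ norm of the compensator of an increasing process is at most $q$ times that of the process. This gives the bound on $A_s$. Finally, (\ref{ap2}) follows from (\ref{Kol}).
\end{proof}

\subsection{The energy}

Consider the nonnegative convex functions
\[
 V(u)=u+e^{-u}-1,\qquad \Phi(z)=z\log z-z+1 .
\]
For $u\in\R$ and $z\geq0$, they satisfy
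\begin{equation}\label{Young}
 (1-z)u\leq\Phi(z)+V(u),\qquad |u|\leq V(u)+1 .
\end{equation}
The first inequality is an equality when $z=e^{-u}$. Set
\begin{gather*}
 v(s)=\E V(u_s),\qquad h(s)=\E\Phi(r_s),\qquad D(s)=\int_{s_*}^s(v+h)\,d\sigma-\frac{s_*^2}{2},\\
 Z(s)=\E[a_sm_s],\qquad J(s)=s\,\E\Phi(A_s/s)\quad(s>0).
\end{gather*}
By (\ref{stat}) and Lemma \ref{Lap},
\begin{equation}\label{err}
 |\E[a_sf]|\leq CNs,\qquad |Z(s)|\leq C\sqrt\eps\,s^{3/2},\qquad s\geq N .
\end{equation}

\begin{lemma}\label{Len}
For $s\geq s_*$,
\begin{equation}\label{en}
\begin{split}
 -2D(s)&=\E[a_s\,(\psi*a_s)]+2\E[a_sf]+2Z(s)\\
 &=\E[a_su_s]+\E[a_sf]+Z(s).
\end{split}
\end{equation}
Consequently, for $s>0$,
\begin{equation}\label{key}
 2D(s)\leq sv(s)+J(s)-\E[a_sf]-Z(s).
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds at $s=s_*$, because $s_*\E f=0$ in both settings. Since $m$ is a martingale with mean zero,
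\[
 Z(s)=\int_{s_*}^s\E[(r_\sigma-1)m_\sigma]\,d\sigma .
\]
By (\ref{stat}) and (\ref{u}), the derivative of the right-hand side of the first equality is therefore $2\E[(r_s-1)u_s]$. This equals $-2(v+h)$ by the equality case of (\ref{Young}). The second equality follows from (\ref{u}). To get (\ref{key}), apply (\ref{Young}) with $z=A_s/s$.
\end{proof}

In the setting (G), put $W(s)=\int_0^sv$ and $H(s)=\int_0^sh$, so that $D=W+H$.

\begin{lemma}\label{Lmon}
In the setting (G), there exists $\alpha\in[1,\infty)$ such that $\bar n(s)/s\to\alpha$ and $W(s)/s^2\to(\alpha-1)/2$. Moreover,
\begin{equation}\label{mon}
 \frac{W(s)}{s^2}\leq\frac{\alpha-1}{2}+\int_s^\infty\frac{|\E[a_\sigma f]|+|Z(\sigma)|}{\sigma^3}\,d\sigma,\qquad s\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Jensen's inequality gives $J\leq H$. So (\ref{key}) implies
\[
 sW'(s)-2W(s)\geq\E[a_sf]+Z(s).
\]
The integral in (\ref{mon}) converges by (\ref{err}), and $W(s)/s^2$ minus this integral is nondecreasing. Since $\E u_s=\E f+\bar n(s)-s$ and $\E r_s=\bar n'(s)$, we also have
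\[
 W(s)=\int_0^s(\bar n(\sigma)-\sigma)\,d\sigma+\bar n(s)+s(\E f-1).
\]
Thus $0\leq W(s)\leq Cs^2$ for $s\geq1$. Hence $W(s)/s^2$ has a finite nonnegative limit, which we call $(\alpha-1)/2$, and (\ref{mon}) holds. The last display now gives $\int_0^s\bar n\sim\alpha s^2/2$. As $\bar n$ is nondecreasing, $\bar n(s)\sim\alpha s$.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

We use the setting (G). Since $s=\log t+O(1)$, the first assertion is contained in Lemma \ref{Lmon}. By (\ref{ap1}), the measures $n_s/s$ are tight and their local masses are bounded in $L^2$. Let $\nu$ be a limit point of $\gamma_t/\log t$. Along the same sequence, $n_s/s$ converges in law to $\eps\nu$, which is stationary and has intensity $\alpha$. So does $A_s\,dx/s$, by (\ref{BDG}). The fields $X_s=\psi*n_s/s$ converge in law to the continuous field $\phi*\nu$, in the locally uniform topology. Indeed, the tails of $\psi$ contribute uniformly little in the mean, as $w$ is integrable.

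For $s-1\leq\sigma\leq s$, we have $u_s\geq u_\sigma-1$. Hence $\E e^{-u_s}\leq e\,\bar n(s)\leq Cs$, and $\E(u_s)_-=O(\log s)$ by Jensen's inequality. Therefore
\begin{equation}\label{X}
 \E(X_s-1)_-\to0,\qquad \E X_s\to\alpha .
\end{equation}
This proves claim (i) and the inequality in (\ref{obst}).

By (\ref{err}), (\ref{en}) and $D\geq W$,
\[
 \E[A_s\,(\psi*A_s)]-2s\bar n(s)+s^2=\E[a_s\,(\psi*a_s)]\leq-(\alpha-1)s^2+o(s^2).
\]
So $\limsup s^{-2}\E[A_s\,(\psi*A_s)]\leq\alpha$. For continuous $g\geq0$ of compact support, Fatou's lemma gives
\[
 \E\int g\,(\phi*\nu)\,d\nu\leq\frac{\alpha}{\eps}\int g\,dx=\E\int g\,d\nu .
\]
Since $\phi*\nu\geq1$, we get $\phi*\nu=1$ $\nu$-almost everywhere, and then on $\operatorname{supp}\nu$ by continuity.

Let $\alpha>1$. The variables $X_s(0)$ are bounded in $L^2$. By (\ref{X}), there is thus $c>0$ with $\PP(X_s(0)\geq1+3c)\geq3c$ for large $s$. Also $\E\sup_{|x|\leq1}|\nabla X_s(x)|\leq C$. Hence, for a small enough ball $B$ centered at the origin,
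\[
 \PP\Big(\inf_BX_s\geq1+2c\Big)\geq2c .
\]
The same bound passes to $\phi*\nu$, and (\ref{obst}) gives $\PP(\nu(B)=0)\geq2c$. On the event in the last display, the rate (\ref{rate}) in $B$ is at most $\bar b(1+\eps t)^{-1-2c}$ at all times after $t$. The conditional probability of an arrival in $B$ during $(t,t^{1+c}]$ is then $O(t^{-c})$. This proves (ii). \qed

\subsection{The proof of Theorem \ref{T2}}

We stay in the setting (G). Let $S_s$ be the spectral measure of $n_s$. It is nonnegative, and $\operatorname{Var}\int g\,dn_s=\int|\hat g|^2dS_s$ for continuous $g=O(w)$. Let $\chi\in C_c^\infty$ be an even probability density and $\psi_\chi=\chi*\chi*\psi$. We compute $\E[(\chi*n_s)(\psi*\chi*n_s)]$ first spectrally and then from $n_s=A_s\,dx+M_s$. This gives
\[
 \bar n^2+\int\hat\psi\,|\hat\chi|^2dS_s=\E[A_s\,(\psi_\chi*A_s)]+2\E[A_s\,(\psi_\chi*M_s)]+\eps\psi_\chi(0)\bar n .
\]
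Let $\chi$ shrink to the Dirac mass. By Fatou's lemma, (\ref{en}), (\ref{err}) and $D\geq0$,
\begin{equation}\label{spec}
 (\bar n-s)^2+\int\hat\psi\,dS_s\leq-2D(s)-2\E[a_sf]+\phi(0)\bar n\leq Cs,\qquad s\geq1 .
\end{equation}
Thus $\alpha=1$. Since $\hat\psi^2\leq\hat\psi$, we also get $\E(\psi*n_s-s)^2\leq Cs$, which is the stated bound.

Now let $\hat\psi>0$. Call $g$ band-limited if it is continuous, $g=O(w)$, and $\hat g$ has compact support. For such $g$, (\ref{spec}) gives
\[
 \E\Big(\int g\,dn_s-s\int g\,dx\Big)^2\leq C_g\,s .
\]
By the Borel--Cantelli lemma, $s^{-1}\int g\,dn_s\to\int g\,dx$ almost surely along $s=j^2$, $j\in\mathbb N$.

Take a band-limited Schwartz probability density $\theta$, and put $\theta_\delta=\delta^{-d}\theta(\cdot/\delta)$. Let $g\geq0$ be continuous with compact support, and let $\eta>0$. For small $\delta$, the function $g$ lies between the band-limited functions $g*\theta_\delta\pm\eta\,w*\theta$. So the convergence along $s=j^2$ holds for $g$ as well. It extends to all $s$ because $n_s$ increases. A countable family of such $g$ determines vague convergence, which completes the proof. \qed

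\section{Segregation}\label{S4}

In this section, $\hat\phi$ takes a negative value. A constant $b$ only changes the unit of time and does not affect $\alpha$, so we take $b=1$.

\subsection{The dissipation of a homogenizing population}

We work in the setting (P). The initial field $f$ is of order $N$, so we put $s=N\tau$ and
\[
 G(\tau)=\frac{D(N\tau)}{N^2}-\frac{\phi(0)}2,\qquad U(\tau)=\frac{v(N\tau)}{N},\qquad \tau\geq1 .
\]
Here $\phi(0)N^2/2$ is the energy per unit volume of the initial fluctuation $\zeta$. By Lemmas \ref{Lap} and \ref{Len},
\begin{equation}\label{G}
 G'\geq U\geq0,\qquad |G(\tau)|\leq C\tau^2,\qquad \|u_s\|_2\leq Cs .
\end{equation}
Set
\[
 \beta=\frac1{8d+2},\qquad \omega(\tau)=\tau^{-\beta}+\tau^{3/2}N^{-1/2}.
\]

\begin{lemma}\label{Ldis}
If $\alpha=1$, then $G(\tau)\leq C\omega(\tau)$ for all $\tau\geq1$.
\end{lemma}

\begin{proof}
Put $R(s)=\E[a_sf]+\phi(0)N^2$. Then (\ref{key}) gives
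\begin{equation}\label{key2}
 2G\leq\tau U+N^{-2}\big(J+|Z|+|R|\big).
\end{equation}

\emph{Step 1: the terms $J$ and $Z$.} All the functions $u_\sigma$, $\sigma\leq s$, are Lipschitz on $Q$ with the constant
\[
 \Lambda=1+\sup_Q\,|\nabla\psi|*(\eps\gamma_0+n_s),\qquad \E\Lambda\leq C(N^2+s)\leq Cs^2 .
\]
For $x\in Q$, we have $r_\sigma\geq r_\sigma(x)/e$ at all points of $Q$ within distance $1/\Lambda$ of $x$. Hence $\sup_Qr_\sigma\leq C\Lambda^d\int_Qr_\sigma$, and so $\sup_QA_s\leq C\Lambda^d\int_QA_s$. Every $X\geq0$ satisfies $\|\log_+X\|_2\leq\log(e+\E X)$ by concavity. Applying this to $\Lambda$ and $\int_QA_s$, we get
\[
 J(s)\leq s+\Big\|\int_QA_s\Big\|_2\,\Big\|\log_+\sup_QA_s\Big\|_2\leq Cs\log s .
\]
Together with (\ref{err}), this yields
\begin{equation}\label{JZ}
 N^{-2}(J+|Z|)\leq CN^{-2}s^{3/2}=C\tau^{3/2}N^{-1/2}.
\end{equation}

\emph{Step 2: the term $R$.} We claim that
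\begin{equation}\label{R}
 N^{-2}|R|\leq C\tau^{1-\beta}U+C\omega .
\end{equation}
For $\tau\geq N$, this follows from (\ref{err}), since then $\tau\leq\tau^{3/2}N^{-1/2}$. Let $1\leq\tau\leq N$ and $\delta=\tau^{-8/(4d+1)}$. Then
\begin{equation}\label{delta}
 \delta^{-d/2}=\tau^{1-2\beta}\leq N,\qquad \tau\,\delta^{d/2+1/4}=\tau^{-2\beta}.
\end{equation}
Fix an even $\theta\in C_c^\infty$ with integral one whose moments of orders $1,\dots,k$ vanish. Put $\theta_\delta=\delta^{-d}\theta(\cdot/\delta)$ and $g_\delta=\psi-\theta_\delta*\psi$. Taylor's formula gives $|g_\delta|\leq C\delta^kw$ and $|\nabla g_\delta|\leq C\delta^{k-1}w$. Hence
\[
 [g_\delta]\leq C\delta^{k-1/4}\leq C\delta^{d/2+1/4}.
\]
Write $f=\psi*\theta_\delta*\zeta+g_\delta*\zeta$. The martingale $m$ is orthogonal to functions of $\gamma_0$, and $\E[f\,(\theta_\delta*\zeta)]=N^2(\theta_\delta*\phi)(0)$. So (\ref{stat}) and (\ref{u}) give
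\begin{equation}\label{R2}
 R=\E[u_s\,(\theta_\delta*\zeta)]+\E[a_s\,(g_\delta*\zeta)]+\eps N^2g_\delta(0).
\end{equation}
By (\ref{ap1}), (\ref{ap3}) and (\ref{delta}), the last two terms are bounded in absolute value by $CNs[g_\delta]\leq CN^2\tau^{-2\beta}$.

The number of points of $\gamma_0$ in the support of $\theta_\delta$ is Poisson, with mean of order $N^2\delta^d\geq1$. So (\ref{BDG}), applied to $\zeta$, gives $\|\theta_\delta*\zeta\|_q\leq CN\delta^{-d/2}$. Take $q=4/\beta$. By H\"older's inequality, (\ref{Young}) and (\ref{G}),
\begin{align*}
 |\E[u_s\,(\theta_\delta*\zeta)]|
 &\leq CN\tau^{1-2\beta}\,\|u_s\|_1^{1-\beta/2}\,\|u_s\|_2^{\beta/2}\\
 &\leq CN^2\tau^{-\beta}\big(\tau U+\tau/N\big)^{1-\beta/2}
 \leq CN^2\tau^{-\beta}(\tau U+1).
\end{align*}
This proves (\ref{R}).

\emph{Step 3: integration from infinity.} By (\ref{key2})--(\ref{R}), there is a constant $C_2$ such that
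\begin{equation}\label{ode}
 2G\leq(1+C_2\tau^{-\beta})\,\tau U+C\omega,\qquad\tau\geq1 .
\end{equation}
As a function of $t$, the field $u$ does not depend on the choice of $s_*$. So $\alpha=1$ and Lemma \ref{Lmon} give $\int_{s_*}^sv=o(s^2)$. Thus $\liminf_{\tau\to\infty}U/\tau=0$, and (\ref{ode}) shows that $\liminf_{\tau\to\infty}G/\tau^2\leq0$. The function
\[
 I(\tau)=\exp\int_1^\tau\frac{2\,d\sigma}{\sigma(1+C_2\sigma^{-\beta})}
\]
satisfies $c\tau^2\leq I(\tau)\leq\tau^2$. Since $U\leq G'$, (\ref{ode}) implies $(G/I)'\geq-C\omega\tau^{-3}$. Integrating over $[\tau,\infty)$, we obtain
\[
 G(\tau)\leq C\tau^2\int_\tau^\infty\omega(\sigma)\sigma^{-3}d\sigma\leq C\omega(\tau).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{T3}(i)}

The negativity of $\hat\phi$ enters only through the following lemma, proved in the Appendix.

\begin{lemma}\label{Lco}
There exist $c_0>0$ and an even probability density $\chi\in C_c^\infty$ with the following property. For all large $\varkappa$, there is a jointly stationary pair $(\gamma_0,\gamma_0')$ of Poisson processes of density $\varkappa$ such that, with $\zeta'=\eps\gamma_0'-N^2dx$,
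\[
 \E[(\psi*\zeta)(\chi*\zeta')]\geq(\phi(0)+c_0)N^2 .
\]
\end{lemma}

Run two populations from $\gamma_0$ and $\gamma_0'$, driven by independent copies of $\Pi$. Let $n'_s$, $u'_s$ and $r'_s$ refer to the second one. The two have the same law, and hence the same $v$ and $h$. Put
\[
 Y_s=\chi*(\zeta'+n_s')-s,\qquad K(s)=\E[u_sY_s].
\]
Note that $\psi*Y_s=\chi*u'_s$. The populations have no simultaneous arrivals. So the product rule and (\ref{stat}) give
\begin{align*}
 \frac{dK}{ds}&=\E[Y_s\,(\psi*r_s-1)]+\E[u_s\,(\chi*r'_s-1)]\\
 &=\E[u'_s\,(\chi*r_s-1)]+\E[u_s\,(\chi*r'_s-1)]\geq-2(v+h).
\end{align*}
In the last step, we used (\ref{Young}) and Jensen's inequality $\E\Phi(\chi*r_s)\leq h$. By Lemma \ref{Lco}, $K(s_*)\geq N^4+(\phi(0)+c_0)N^2$. Since $s_*^2=N^4$, integration yields
\begin{equation}\label{Klow}
 K(N\tau)\geq N^2\big(c_0-2G(\tau)\big).
\end{equation}

Next we bound $K$ from above. By (\ref{ap1}) and (\ref{ap3}), for $s\geq N$ we have $|Y_s(0)|\leq Cs+\Xi_s$, where $\Xi_s\geq0$ and $\|\Xi_s\|_6\leq CN$. As $\Xi_s\leq s+\Xi_s^3/s^2$, it follows that
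\[
 K(s)\leq Cs\|u_s\|_1+s^{-2}\|\Xi_s\|_6^3\,\|u_s\|_2\leq Cs(v+1)+CN^3/s .
\]
Hence
\begin{equation}\label{Kup}
 K(N\tau)\leq CN^2\big(\tau U(\tau)+\omega(\tau)\big).
\end{equation}

Suppose that $\alpha=1$. Then (\ref{Klow}), (\ref{Kup}) and Lemma \ref{Ldis} give
\[
 c_0\leq C\tau U(\tau)+C\omega(\tau),\qquad\tau\geq1 .
\]
For $\tau\leq N^{1/4}$, we have $\omega(\tau)\leq\tau^{-\beta}+N^{-1/8}$. So there is $\tau_0$, independent of $N$, such that $U(\tau)\geq c/\tau$ on $[\tau_0,N^{1/4}]$ when $N$ is large. By (\ref{G}),
\[
 G(N^{1/4})\geq-C\tau_0^2+c\log(N^{1/4}/\tau_0).
\]
On the other hand, $G(N^{1/4})\leq C$ by Lemma \ref{Ldis}. For large $N$ these bounds are incompatible, so $\alpha>1$. \qed

\subsection{The proof of Theorem \ref{T3}(ii)}

We use the setting (G) with $f=0$. Suppose that $\alpha=1$ along a sequence $\eps\to0$, and take all limits along this sequence.

By (\ref{mon}) and (\ref{err}), $W(s)\leq C\sqrt\eps\,s^2$ for $s\geq1$. For $\sigma\leq s$ we have $r_\sigma\leq e^s$, and hence
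\[
 V(u_\sigma)=r_\sigma-1-\log r_\sigma\geq\tfrac12e^{-2s}(r_\sigma-1)^2 .
\]
So $\|a_s\|_2\to0$ for each fixed $s$. By (\ref{ap2}), $Z(s)/\sqrt\eps\to0$ for each $s\geq1$. We use (\ref{mon}) once more, now with dominated convergence based on (\ref{err}). This improves the bound on $W$ to
\begin{equation}\label{small}
 \sup_{s\geq1}\,W(s)/s^2=o(\sqrt\eps).
\end{equation}

Choose $\lambda>0$ and a real even Schwartz function $g\neq0$ such that $\hat g$ has compact support in $\{\hat\psi<-2\lambda\}$. Define $g_s$ by $\hat g_s=e^{s\hat\psi}\hat g$, so that $\partial_sg_s=\psi*g_s$. In the Appendix, we check that
\begin{equation}\label{decay}
 \int|g_s|\,dx\leq Ce^{-\lambda s}.
\end{equation}
Consider the martingale $L_s=\int_0^s\!\int g_\sigma(x)\,M(d\sigma,dx)$. Since $u_\sigma+r_\sigma-1=V(u_\sigma)$, the product rule gives
\[
 \int g_s\,(dn_s-s\,dx)=\int_0^s\!\!\int g_\sigma V(u_\sigma)\,dx\,d\sigma+L_s .
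\]
By (\ref{decay}) and (\ref{ap1}), the left-hand side tends to zero in $L^1(\PP)$ as $s\to\infty$. As $\E|L_s|$ is nondecreasing, (\ref{small}) implies
\begin{equation}\label{L1}
 \E|L_1|\leq C\int_0^\infty e^{-\lambda s}\,dW(s)=o(\sqrt\eps).
\end{equation}

On the other hand, $\bar n(1)=1+\E a_1\to1$, and therefore
\[
 \E L_1^2=\eps\int_0^1\Big(\int g_s^2\,dx\Big)d\bar n(s)\geq c\eps .
\]
The arrivals $(x_i,s_i)$ with $s_i\leq1$ are contained in a Poisson process of intensity at most $e/\eps$. By the Burkholder--Davis--Gundy inequality,
\[
 \E L_1^4\leq C\,\E\Big(\eps^2\sum_ig_{s_i}(x_i)^2\Big)^2\leq C\eps^2 .
\]
H\"older's inequality now gives $\E|L_1|\geq(\E L_1^2)^{3/2}(\E L_1^4)^{-1/2}\geq c\sqrt\eps$. This contradicts (\ref{L1}). \qed

\section{The Mesoscopic Evolution}\label{S5}

Here we prove Theorem \ref{T4}. Put $s=\log(1+\eps t)$, $A_s=\eps\varrho_t$ and $f=-\log b$. Then (\ref{kin}) becomes $\partial_sA_s=e^{-u_s}$ with $u_s=f+\psi*A_s-s$. This is the setting (G) with $n_s=A_s\,dx$, $M=0$ and $Z=0$. In place of (\ref{expo}), direct differentiation gives $e^{\psi_*n_s(\Delta)}\leq1+\psi_*e^{F+s}$. So Lemmas \ref{Lap}--\ref{Lmon} and the proof of Theorem \ref{T1} apply, and yield the assertions on $\alpha$ and $\nu$.

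\subsection{Stability}

Let $\hat\phi\geq0$. Then $\E[a_s\,(\psi*a_s)]\geq0$, and (\ref{en}) gives
\[
 W(s)+H(s)\leq-\E[a_sf].
\]
By (\ref{err}), $W(s)=O(s)$, so $\alpha=1$. Now let $|f|\leq\eta$ and $y=\E|A_s/s-1|$. We use the inequality $\Phi(z)\geq\Phi(1+|z-1|)$, Jensen's inequality and $J\leq H$ to get
\[
 \frac{y^2}{2+2y/3}\leq\Phi(1+y)\leq\frac{J(s)}{s}\leq\eta y .
\]
For $\eta\leq1/2$, this gives $y\leq3\eta$, which proves (i).

\subsection{Instability}

Let $-\lambda=\hat\psi(p)=\min\hat\psi<0$ and $e_p(x)=\cos(p\cdot x)$. The uniformly distributed phase is left implicit. The function $\xi_s=\eta\lambda^{-1}e_p+a_s$ satisfies
\[
 u_s=\psi*\xi_s,\qquad \partial_s\xi_s=-\psi*\xi_s+V(\psi*\xi_s).
\]
We first follow it until it reaches a size independent of $\eta$. Consider the Banach algebra of series $\sum_jc_je^{ijp\cdot x}$ with the norm $\|\cdot\|=\sum_j|c_j|$. In it, convolution with $\psi$ is a contraction, and the linear part of the equation generates a semigroup of norm $e^{\lambda s}$. Also $\|V(u)\|\leq\|u\|^2$ for $\|u\|\leq1$.

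Put $y(s)=\eta\lambda^{-1}e^{\lambda s}$. As long as $y\leq\lambda/8$ and $\|\xi_s\|\leq2y$, Duhamel's formula gives
\begin{equation}\label{Duh}
 \|\xi_s-ye_p\|\leq4y^2/\lambda\leq y/2 .
\end{equation}
By continuity, (\ref{Duh}) holds for as long as $y\leq\lambda/8$. Fix a small $y_0=y_0(\lambda)\leq\lambda/8$. For $\eta<\lambda y_0$, define $s_0$ by $y(s_0)=y_0$, and put $g=\xi_{s_0}$. If $y_0$ is small enough, (\ref{Duh}) implies
\begin{equation}\label{g}
 |g|\leq1,\qquad \E g^2\geq y_0^2/4,\qquad \E[g\,(\psi*g)]\leq-\tfrac{\lambda}{2}\,\E g^2 .
\end{equation}

Restart the evolution at $s_0$. This replaces $f$ by $\psi*g$ and does not change $\alpha$. For the restarted evolution, $\E[a_sf]=\E[gu_s]-\E[g\,(\psi*g)]$, so (\ref{en}) reads
\[
 2W+2H=-\E[(a_s+g)u_s]+\E[g\,(\psi*g)].
\]
Let $\sigma=4/\lambda$, and apply (\ref{Young}) with $z=(A_s+\sigma+g)/(s+\sigma)$. By the convexity of $\Phi$ and the bound $\Phi(1+x)\leq x^2$,
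\[
 -\E[(a_s+g)u_s]\leq(s+\sigma)v+J+\sigma\E\Phi(1+g/\sigma)\leq(s+\sigma)v+H+\tfrac\lambda4\,\E g^2 .
\]
With (\ref{g}), this gives $(s+\sigma)W'-2W\geq\lambda y_0^2/16$. Divide by $(s+\sigma)^3$ and integrate over $s\geq0$. The result is $\alpha-1\geq\lambda y_0^2/(16\sigma^2)$, which does not depend on $\eta$. This proves (ii). \qed

\section*{Appendix}

\subsection*{The construction of the process}
We use Picard iteration, as is usual for spatial birth processes, cf. \cite{GK}. Let $\gamma^0_t=\gamma_0$. Define $\gamma^{j+1}$ by the rule (\ref{thin}) with $\gamma^j$ on the right-hand side. Let $\iota_j(t)$ be the intensity of the symmetric difference of $\gamma^{j+1}_t$ and $\gamma^j_t$. Since $e^{-x}$ is $1$-Lipschitz on $\R_+$,
\[
 \iota_0(t)\leq\bar bt,\qquad \iota_j(t)\leq\bar b\av\int_0^t\iota_{j-1}(t')\,dt' .
\]
So $\sum_j\iota_j(t)<\infty$, and the iterates almost surely stabilize on bounded sets of space-time. All of them are contained in the union of $\gamma_0$ and a Poisson configuration of density $\bar bt$. Hence the fields $\phi*\gamma^j_t$ converge by dominated convergence. Almost surely, equality in (\ref{thin}) occurs at no point of $\Pi$, so the limit obeys (\ref{thin}). It is adapted and jointly stationary with the data. The same Lipschitz estimate and Gr\"onwall's inequality give uniqueness.

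\subsection*{The proof of Lemma \ref{Lco}}
Let $\hat\ell_2\not\equiv0$ be smooth and even, with values in $[0,1]$ and compact support in $\{\hat\phi<0\}$. Then $\int\ell_2\phi<0$. Let $\ell_1$ be a centered Gaussian density and $\ell=\ell_1-\ell_2$. Then $|\hat\ell|\leq1$. If $\ell_1$ and then $\chi$ are chosen narrow enough, there is $c_0>0$ with
\[
 \int\ell\,(\chi*\phi)\,dx\geq\phi(0)+3c_0 .
\]
Because $|\hat\ell|\leq1$, there is a stationary, jointly Gaussian pair of white noises $\mathcal W,\mathcal W'$ with $\E[\mathcal W(g_1)\mathcal W'(g_2)]=\int g_1\,(\ell*g_2)\,dx$.

Partition $\R^d$ into a grid of cubes $\Delta_j$, $j\in\mathbb Z^d$, of side $\delta$, shifted by an independent uniform vector. Let $P_j$ be the Poisson variable of mean $\varkappa\delta^d$ obtained by the increasing quantile transform from the standard normal variable $\delta^{-d/2}\mathcal W(\Delta_j)$. Define $P_j'$ in the same way from $\mathcal W'$. Form $\gamma_0$ and $\gamma_0'$ by placing $P_j$ and $P_j'$ independent uniform points in $\Delta_j$. Each of them is a Poisson process of density $\varkappa$, and the pair is stationary.

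Let $\{g\}_j$ be the average of $g(x-y)$ over $\Delta_0\times\Delta_j$. Conditioning on the counts and averaging over the shift, we find
\[
 N^{-2}\,\E[(\psi*\zeta)(\chi*\zeta')]=\sum_j\frac{\operatorname{Cov}(P_0,P_j')}{\varkappa\delta^d}\,\{\chi*\phi\}_j .
\]
As $\varkappa\to\infty$, the standardized counts converge to the underlying normal variables in $L^2$. This follows from the central limit theorem and the equality of the variances. The fractions in the sum are bounded by one in absolute value and thus tend to $\delta^d\{\ell\}_j$. By dominated convergence, the sum tends to $\delta^d\sum_j\{\ell\}_j\{\chi*\phi\}_j$. This is a Riemann sum for $\int\ell\,(\chi*\phi)$, and exceeds $\phi(0)+2c_0$ for a small fixed $\delta$. The lemma follows. \qed

\subsection*{The proof of (\ref{decay})}
Let $\hat\theta$ be smooth, with values in $[0,1]$ and compact support in $\{\hat\psi<-2\lambda\}$, and equal to one on $\operatorname{supp}\hat g$. The integrable function $\psi_1=\theta*\psi+2\lambda\theta$ has $\hat\psi_1\leq0$. Consider the convolution algebra $L^1(\R^d)$ with a unit adjoined. By Gelfand's theory, the spectrum of $\exp(\psi_1)$ in this algebra is the closure of the range of $e^{\hat\psi_1}$. Its spectral radius is therefore one, and the norm of $\exp(s\psi_1)$ is at most $Ce^{\lambda s}$. Comparing Fourier transforms, we see that $g_s=e^{-2\lambda s}\exp(s\psi_1)*g$. This gives (\ref{decay}). \qed

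\end{document}
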